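\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper, vmargin={2cm,3cm}, includehead]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\Krat}{{\mathcal K}_{\mathrm{rat}}}
\newcommand{\bh}{{\mathbf{h}}}
\newcommand{\bn}{{\mathbf{n}}}
\newcommand{\bv}{{\mathbf{v}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
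\DeclareMathOperator{\UD}{UD-lim}

\begin{document}

\title[Chowla--Elliott along independent polynomials: a short proof]{A short
proof of the averaged Chowla and Elliott conjecture along independent
polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Frantzikinakis: correlations of bounded
multiplicative functions, one of them strongly aperiodic, tend to zero in
uniform density when the shifts are independent polynomials in several
variables. The multiple ergodic theorem behind this result was previously
proved with nilsystems or by degree lowering. We use instead an induction that
passes alternately to the ergodic components of a system and to its Cartesian
square. Apart from the Matom\"aki--Radziwi{\l}{\l} theorem on short intervals,
we quote only textbook facts.
\end{abstract}

\maketitle

\section{Introduction}

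According to a conjecture of Chowla \cite{Ch65}, distinct shifts of the
Liouville function $\lambda$ are uncorrelated, in the sense that
$$
\frac1M\sum_{m=1}^M\lambda(m)\,\lambda(m+n_1)\cdots\lambda(m+n_\ell)\to0
\quad\text{as } M\to\infty
$$
whenever $0<n_1<\cdots<n_\ell$. Elliott \cite{El94} proposed an extension to
bounded multiplicative functions. Matom\"aki, Radziwi{\l}{\l}, and Tao
\cite{MRT15} corrected its hypothesis and, building on \cite{MR16}, proved both
conjectures on average over $(n_1,\ldots,n_\ell)$. A proof of the case $\ell=1$
without averaging was recently announced in \cite{OAI26}; for general $\ell$ the
conjectures are, to our knowledge, open.

Frantzikinakis \cite{Fr18} showed that it is enough to average over a much
thinner set of shifts, such as the curve $(n,n^2,\ldots,n^\ell)$, or the values
of any independent polynomials (Theorem~\ref{T:main} below). His proof attaches
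a measure preserving system to the multiplicative functions. The results on
short intervals show that one of the resulting functions is orthogonal to all
eigenfunctions. The difficulty caused by the polynomials is then handled by a
theorem of Frantzikinakis and Kra \cite{FK05,FK06} (Theorem~\ref{T:ergodic}
below).

Two routes to that theorem are known. The original one goes through the
Host--Kra structure theorem \cite{HK05a} and equidistribution on nilmanifolds.
A simpler one adapts the degree lowering method of Peluse and Prendiville
\cite{P19,PP24}. It was found by Frantzikinakis \cite{Fr23} and developed in
\cite{BF22,FKu25}; see \cite{Ku26} for a recent account.

We give a third route, which rests on two observations.

\smallskip
$\bullet$ In an ergodic system, the correlation of a function $F$ with a cubic
average of dimension $s+1$ is controlled by the correlation of
$F\otimes\overline F$ with a cubic average of dimension $s$ in the Cartesian
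square.

\smallskip
$\bullet$ If $F$ is a product of polynomial iterates, then so is
$F\otimes\overline F$, with the same polynomials.

\smallskip
\noindent
So if we treat all systems at once, we can induct on $s$. Squaring preserves
our hypothesis when one of the functions is orthogonal to all eigenfunctions,
and the remaining case, where all of them are eigenfunctions, is a Weyl sum.
This argument (Proposition~\ref{P:square}) takes half a page and replaces
degree lowering entirely. We also prove the other steps in full, so that the
reader can see the length of the whole proof.

Precise statements follow, together with a comparison with the earlier proofs.

\section{Main results}

\subsection{Definitions and notation}
We write $[N]:=\{1,\ldots,N\}$, and $\E_{a\in A}$ for the average over a finite
non-empty set $A$. The class $\CM$ consists of the functions $f\colon\N\to\C$
with $|f|\leq1$ and $f(mn)=f(m)f(n)$ for coprime $m,n$. As in \cite{Fr18}, they
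are regarded as even functions on $\Z$ that vanish at $0$.

\begin{definition}
For $f\in\CM$ and $N\in\N$, put
$$
M(f;N):=\min_{|t|\leq N}\ \sum_{p\leq N}
\frac{1-\operatorname{Re}(f(p)p^{-it})}{p},
$$
the sum being over primes. We call $f$ \emph{strongly aperiodic} if
$\lim_{N\to\infty}M(f\chi;N)=\infty$ for each Dirichlet character $\chi$.
\end{definition}

\begin{definition}
Non-empty finite sets $I_N\subset\N^r$ form a \emph{F{\o}lner sequence} if
$|(I_N+\bv)\triangle I_N|/|I_N|\to0$ for each $\bv\in\Z^r$. For bounded
$a\colon\N^r\to\C$, we write $\UD_{\bn\to\infty}a(\bn)=0$, and say that $a$
tends to $0$ in \emph{uniform density}, if $\E_{\bn\in I_N}|a(\bn)|\to0$ along
every F{\o}lner sequence.
\end{definition}

The definition in \cite{Fr18} asks for this only along parallelepipeds whose
sides tend to infinity, and these are F{\o}lner sequences.

\subsection{Correlations along independent polynomials}
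Polynomials $p_1,\ldots,p_\ell\colon\N^r\to\Z$ are \emph{independent} if no
non-trivial linear combination of them is constant.

\begin{theorem}[Frantzikinakis \cite{Fr18}]\label{T:main}
Suppose that $p_1,\ldots,p_\ell\colon\N^r\to\Z$ are independent polynomials,
that $f_0,\ldots,f_\ell\in\CM$, and that some $f_j$ is strongly aperiodic.
Every sequence of positive integers tending to infinity has a subsequence
$(M_k)$ for which the limits
\begin{equation}\label{E:corr}
C(\bn):=\lim_{k\to\infty}\E_{m\in[M_k]}\,
f_0(m)\prod_{j=1}^\ell f_j(m+p_j(\bn)),\qquad \bn\in\N^r,
\end{equation}
exist. For every sequence $M_k\to\infty$ for which they exist,
$\UD_{\bn\to\infty}C(\bn)=0$.
\end{theorem}

Most of our work goes into the next result. Here $\CK$ and $\Krat$ are the
Kronecker and rational Kronecker factors, defined in Section~\ref{SS:ergodic}.

\begin{theorem}[Frantzikinakis and Kra \cite{FK06} when $r=1$]\label{T:ergodic}
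Suppose that $\ell\geq0$ and that $p_1,\ldots,p_\ell\colon\N^r\to\Z$ are
independent polynomials. For bounded functions $F_0,\ldots,F_\ell$ on a system
$(X,\mu,T)$, put
$$
C(\bn):=\int F_0\prod_{j=1}^\ell T^{p_j(\bn)}F_j\,d\mu .
$$
\begin{enumerate}[\rm(i)]
\item If some $F_j$ is orthogonal to $\Krat$, then $\E_{\bn\in I_N}C(\bn)\to0$
along every F{\o}lner sequence.
\item If some $F_j$ is orthogonal to $\CK$, then $\UD_{\bn\to\infty}C(\bn)=0$.
\end{enumerate}
\end{theorem}

\subsection{Further remarks and relation to earlier proofs}
The earlier proofs of Theorem~\ref{T:ergodic}, like ours, use Bergelson's PET
induction \cite{Be87} to control the averages by Host--Kra seminorms. This step
is due to Host and Kra \cite{HK05b} and Leibman \cite{L05}. We need only a weak
form, proved by their method in Proposition~\ref{P:PET}, in which the order of
the seminorm is not tracked.

The proofs differ in how they get from seminorms to eigenfunctions. The closest
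to ours is the degree lowering proof \cite{Fr23,FKu25}. From it we keep the
induction on $\ell$ and the idea of examining the seminorms of a weak limit of
the averages. That proof applies an inverse theorem to attach an eigenfunction
to each multiplicative derivative of the limit. It then moves the derivatives
inside the average (the dual--difference interchange), extracts relations
between the eigenfunctions, and removes terms of lower complexity. None of
these steps occurs here. Rational eigenvalues, for which \cite{Fr23} still
appeals to the structure theorem, need no extra argument, and neither do
several variables or F{\o}lner sequences (treated by degree lowering in
\cite{BF22}).

The relation between cubic averages on $X$ and on $X\times X$ goes back to
\cite{HK05a}, and the Cartesian square is used in \cite{FK06} to deduce (ii)
from (i). What we believe to be new is the induction of
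Proposition~\ref{P:square}, in which the square is used to prove (i) itself.

On the arithmetic side we follow the plan of \cite{Fr18} and quote the same
deep input, Theorem~\ref{T:MR}. Some such input is needed, since already the
case $\ell=1$, $p_1(n)=n$, $f_0=\overline{f_1}$ of Theorem~\ref{T:main}
expresses cancellation on almost all short intervals.

\subsection{Notation and conventions}
We fix a F{\o}lner sequence $(I_N)$ in $\N^r$ for the rest of the article. We
write $e(t):=e^{2\pi it}$ and $\E_{h\in\N}:=\lim_{H\to\infty}\E_{h\in[H]}$. The
\emph{leading form} of a non-zero polynomial is its homogeneous part of top
degree.

\section{Ingredients from number theory and ergodic theory}

\subsection{Multiplicative functions on short intervals}
We call a bounded sequence $a\colon\N\to\C$ \emph{locally null} if
$$
\lim_{H\to\infty}\limsup_{M\to\infty}\,
\E_{m\in[M]}\big|\E_{h\in[H]}\,a(m+h)\big|=0 .
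$$
Such sequences form a vector space. We use the Matom\"aki--Radziwi{\l}{\l}
theorem for complex valued functions in the following qualitative form.

\begin{theorem}[{\cite[Theorem~A.1]{MRT15}}]\label{T:MR}
If $f\in\CM$ and $M(f;N)\to\infty$, then $f$ is locally null.
\end{theorem}

\subsection{The estimates of van der Corput and Weyl}
Let $(u_\bn)_{\bn\in\N^r}$ lie in the unit ball of a Hilbert space, and let
$\bv\in\Z^r$ have non-negative entries. Van der Corput's inequality states that
\begin{equation}\label{E:vdC}
\limsup_{N\to\infty}\norm{\E_{\bn\in I_N}u_\bn}^2\leq
2\limsup_{H\to\infty}\,\E_{h\in[H]}\limsup_{N\to\infty}
\big|\E_{\bn\in I_N}\langle u_{\bn+h\bv},u_\bn\rangle\big| .
\end{equation}
(Replace $u_\bn$ by $\E_{h\in[H]}u_{\bn+h\bv}$, apply the Cauchy--Schwarz
inequality, and expand the square.) It yields the form of Weyl's theorem that
we need.

\begin{lemma}\label{L:Weyl}
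If $p_1,\ldots,p_\ell$ are independent and $\alpha_1,\ldots,\alpha_\ell\in\R$
are not all rational, then
$\E_{\bn\in I_N}\,e\big(\sum_j\alpha_jp_j(\bn)\big)\to0$.
\end{lemma}

\begin{proof}
The non-constant coefficients of the $p_j$ form a rational matrix of rank
$\ell$, so $\sum_j\alpha_jp_j$ has an irrational non-constant coefficient. We
show that $\E_{\bn\in I_N}e(R(\bn))\to0$ for every real polynomial $R$ with this
property. Among the monomials of $R$ with irrational coefficient take one of
largest degree $d$, and let $\bv$ be the unit vector of a variable occurring in
it. If $d=1$, then for a suitable $h\in\N$ the difference $R(\bn+h\bv)-R(\bn)$
is an irrational constant modulo $1$, and the claim follows from the F{\o}lner
property. If $d\geq2$, then for every $h\in\N$ this difference is a polynomial
of the same kind with $d-1$ in place of $d$, and we conclude by \eqref{E:vdC}
and induction.
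\end{proof}

\subsection{Systems and Kronecker factors}\label{SS:ergodic}
In this article a \emph{system} $(X,\mu,T)$ consists of a compact metric space,
a Borel probability measure, and a homeomorphism preserving it. Its
\emph{square} is $(X\times X,\mu\times\mu,T\times T)$, and
$\mu=\int\mu_x\,d\mu(x)$ is its ergodic decomposition. The letters $F$ and $G$
denote bounded Borel functions. We put $TF:=F\circ T$ and
$(F\otimes G)(x,y):=F(x)G(y)$.

An \emph{eigenfunction with frequency} $\alpha\in\R$ is a non-zero
$\varphi\in L^2(\mu)$ with $T\varphi=e(\alpha)\varphi$. We let $\CK$ be the
closed span of all eigenfunctions, and $\Krat$ that of the eigenfunctions with
rational frequency. We use two textbook facts (see \cite{Fu81,HK18}).

\smallskip
$\bullet$ In an ergodic system, $\CK$ has an orthonormal basis of
eigenfunctions of modulus $1$. The orthogonal projection onto $\CK$ is a
conditional expectation, so it preserves boundedness.

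\smallskip
$\bullet$ In any system, if $F\perp\CK$, then
$\E_{h\in\N}\big|\int T^hF\cdot\overline F\,d\mu\big|^2=0$ (Wiener's lemma).

\begin{lemma}\label{L:Krat}
{\rm(i)} If $F\perp\Krat$, then the same holds in almost every ergodic
component.

{\rm(ii)} If $F\perp\CK$, then $F\otimes\overline F\perp\Krat$ in the square.
\end{lemma}

\begin{proof}
By the mean ergodic theorem, $\E_{h\in\N}\int T^{qh}F\cdot\overline F\,d\mu$ is
the squared norm of the projection of $F$ onto the $T^q$-invariant functions.
So it is non-negative, and it vanishes for all $q\in\N$ exactly when
$F\perp\Krat$. By bounded convergence it is the integral of the corresponding
quantities for the $\mu_x$, which gives (i). For $F\otimes\overline F$ the
quantity is $\E_{h\in\N}|\int T^{qh}F\cdot\overline F\,d\mu|^2$, so Wiener's
lemma gives (ii).
\end{proof}

\subsection{Cubic averages}
The following averages come from \cite{HK05a}. For $G\colon X\to[-1,1]$ and
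$\bh=(h_1,\ldots,h_s)\in\N^s$, put
$$
G_\bh:=\prod_{\epsilon\in\{0,1\}^s,\ \epsilon\neq0}T^{\epsilon\cdot\bh}G,
\qquad
\Lambda_s^\mu(F,G):=\E_{h_1\in\N}\cdots\E_{h_s\in\N}\int F\cdot G_\bh\,d\mu .
$$
In particular $\Lambda_0^\mu(F,G)=\int F\,d\mu$. Granted that the limits exist,
$\Lambda_s^\mu(F,G)$ is linear in $F$ and has modulus at most
$\norm{F}_{L^2(\mu)}$.

\begin{lemma}\label{L:cubes}
For every $s\geq0$ these limits exist, and
\begin{equation}\label{E:decomp}
\Lambda_s^\mu(F,G)=\int\Lambda_s^{\mu_x}(F,G)\,d\mu(x).
\end{equation}
If the system is ergodic, then
\begin{equation}\label{E:square}
|\Lambda_{s+1}^\mu(F,G)|^2\leq
\Lambda_s^{\mu\times\mu}(F\otimes\overline F,\,G\otimes G).
\end{equation}
\end{lemma}

\begin{proof}
Assume that the limits of dimension $s$ exist in all systems, as they do for
$s=0$. We have $G_{(\bh,k)}=G_\bh\cdot T^k(G\,G_\bh)$. So for ergodic $\mu$ the
mean ergodic theorem gives
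\begin{equation}\label{E:inner}
\E_{k\in\N}\int F\,G_{(\bh,k)}\,d\mu
=\int F\,G_\bh\,d\mu\int G\,G_\bh\,d\mu
=\int(F\otimes G)\,(G\otimes G)_\bh\,d(\mu\times\mu).
\end{equation}
Hence the limits of dimension $s+1$ exist in ergodic systems. By bounded
convergence they exist in all systems and satisfy \eqref{E:decomp}. The squared
modulus of \eqref{E:inner} is at most
$$
\Big|\int F\,G_\bh\,d\mu\Big|^2
=\int(F\otimes\overline F)\,(G\otimes G)_\bh\,d(\mu\times\mu).
$$
Averaging over $h_s,\ldots,h_1$ in turn, with the Cauchy--Schwarz inequality,
gives \eqref{E:square}.
\end{proof}

Put $U_s(G):=\Lambda^\mu_s(G,G)$; this is the $2^s$-th power of the Host--Kra
seminorm of $G$. With $\Delta_hG:=G\cdot T^hG$, the definition gives
$U_{s+1}(G)=\E_{h\in\N}U_s(\Delta_hG)$ and
$U_s(\Delta_{-h}G)=U_s(\Delta_hG)$. By the mean ergodic theorem
$U_1(G)\geq(\int G\,d\mu)^2$, and so $U_s\geq0$ for all $s\geq1$. Therefore
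\begin{equation}\label{E:dilate}
\limsup_{H\to\infty}\,\E_{h\in[H]}\,U_s(\Delta_{ah}G)\leq|a|\,U_{s+1}(G),
\qquad s\geq1,\ a\in\Z\setminus\{0\}.
\end{equation}

\section{Strong aperiodicity and linear phases}

The next statement is a qualitative form of the exponential sum estimate of
\cite{MRT15}, and it also appears in \cite{Fr18}. We derive it directly from
Theorem~\ref{T:MR}. As in those articles, the irrational case uses the method
of Daboussi and K\'atai \cite{K86}.

\begin{proposition}\label{P:phases}
If $f\in\CM$ is strongly aperiodic and $t\in\R$, then the sequence
$f(n)\,e(nt)$ is locally null.
\end{proposition}

\begin{proof}
\emph{Rational $t$.} Let $\CA$ be the linear span of those $\psi\in\CM$ that
agree with some Dirichlet character $\chi$ at all but finitely many primes. For
such $\psi$ we have $M(f\psi;N)=M(f\chi;N)+O(1)$, so $f\psi$ is locally null by
Theorem~\ref{T:MR}. It is therefore enough to show that $\CA$ contains all
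periodic sequences on $\N$. Since $\CA$ is closed under products, the Chinese
remainder theorem reduces this to indicators of residue classes modulo a prime
power $p^k$.

Write $n=p^{\nu(n)}n'$ with $p\nmid n'$. A residue class modulo $p^k$ is either
$\{\nu(n)\geq k\}$, or $\{\nu(n)=j\}\cap\{n'\equiv u \bmod p^{k-j}\}$ with
$0\leq j<k$ and $p\nmid u$. The multiplicative functions $1$,
$\one_{\nu(n)\leq j}$ for $j\geq0$, and $n\mapsto\chi(n')$ belong to $\CA$.
Taking differences and using the orthogonality of characters, we see that the
indicators of all these sets belong to $\CA$ too.

\smallskip
\emph{Irrational $t$.} Put $a(n):=f(n)e(nt)$. Fix $H$, and let
$$
S_H:=\limsup_{M\to\infty}\,\E_{m\in[M]}\big|\E_{h\in[H]}\,a(m+h)\big| .
$$
For $m\in\Z$ choose $c(m)$ of modulus $1$ with
$c(m)\,\E_{h\in[H]}a(m+h)\geq0$. Put $\phi(m):=\E_{h\in[H]}c(m-h)$ and
$b(m):=e(mt)\phi(m)$. Then
$$
S_H=\limsup_{M\to\infty}\big|\E_{m\in[M]}f(m)b(m)\big|,\qquad
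|\phi|\leq1,\qquad|\phi(m+1)-\phi(m)|\leq2/H .
$$
Let $P$ be a finite non-empty set of primes, $L:=\sum_{p\in P}1/p$, and
$w(m):=\sum_{p\in P}\one_{p\mid m}$. Since
$\E_{m\in\N}(w(m)-L)^2=\sum_{p\in P}\frac1p(1-\frac1p)\leq L$, we have
$$
L\,S_H\leq\sqrt L+\limsup_{M\to\infty}
\Big|\frac1M\sum_{p\in P}\ \sum_{m\leq M/p}f(pm)\,b(pm)\Big| .
$$
Replacing $f(pm)$ by $f(p)f(m)$ costs at most $\sum_p2/p^2\leq1$. By the
Cauchy--Schwarz inequality in $m$,
$$
\Big|\frac1M\sum_{m\leq M}f(m)\sum_{p\in P,\ p\leq M/m}f(p)\,b(pm)\Big|^2
\leq\frac1M\sum_{p,q\in P}\Big|\sum_{m\leq M/\max(p,q)}
b(pm)\,\overline{b(qm)}\Big| .
$$
The terms with $p=q$ contribute at most $L$. If $p\neq q$, then $e((p-q)tm)$
has bounded partial sums, and $\phi(pm)\overline{\phi(qm)}$ has increments of
size at most $2(p+q)/H$. Summation by parts shows that these terms contribute
$O_{P,t}(1/H+1/M)$. Hence $\limsup_{H\to\infty}S_H\leq(2\sqrt L+1)/L$. As $L$
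can be arbitrarily large, $S_H\to0$.
\end{proof}

\section{The multiple ergodic theorem}

We prove Theorem~\ref{T:ergodic} by showing that a weak limit $D$ of the
averages of $\prod_{j=1}^\ell T^{p_j(\bn)}F_j$ satisfies $U_s(D)=0$ for all
$s$, and that this forces $D=0$.

\subsection{Induction through Cartesian squares}
Fix $\ell\geq1$ and independent polynomials $p_1,\ldots,p_\ell$. Given
functions $F_1,\ldots,F_\ell$ on a system, write
$$
\Phi_\bn:=T^{p_1(\bn)}F_1\cdots T^{p_\ell(\bn)}F_\ell .
$$
For $s\geq0$ consider the following statement.

\medskip
\noindent$(\mathrm H_s)$\quad\emph{For every system $(X,\mu,T)$, all
$F_1,\ldots,F_\ell$ of which at least one is orthogonal to $\Krat$, and every
$G\colon X\to[-1,1]$, we have
$\E_{\bn\in I_N}\,\Lambda_s^\mu(\Phi_\bn,G)\to0$.}

\begin{proposition}\label{P:square}
$(\mathrm H_s)$ implies $(\mathrm H_{s+1})$.
\end{proposition}

\begin{proof}
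By \eqref{E:decomp}, Lemma~\ref{L:Krat}(i), and bounded convergence, it is
enough to verify $(\mathrm H_{s+1})$ for an ergodic system. Split each $F_j$
into its projection onto $\CK$ and a function orthogonal to $\CK$. Both parts
are bounded, and both are orthogonal to $\Krat$ if $F_j$ is. By multilinearity
there are two cases to consider.

\smallskip
\emph{Case 1: some $F_j$ is orthogonal to $\CK$.} By \eqref{E:square} and the
Cauchy--Schwarz inequality,
$$
\big|\E_{\bn\in I_N}\Lambda_{s+1}^\mu(\Phi_\bn,G)\big|^2\leq
\E_{\bn\in I_N}\,\Lambda_s^{\mu\times\mu}
(\Phi_\bn\otimes\overline{\Phi_\bn},\,G\otimes G).
$$
Now
$$
\Phi_\bn\otimes\overline{\Phi_\bn}
=\prod_{i=1}^\ell(T\times T)^{p_i(\bn)}(F_i\otimes\overline{F_i}),
$$
and $F_j\otimes\overline{F_j}\perp\Krat$ by Lemma~\ref{L:Krat}(ii). So the
right side of the inequality tends to $0$, by $(\mathrm H_s)$ applied to the
square.

\smallskip
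\emph{Case 2: every $F_j$ lies in $\CK$.} For all $j$ and $\bn$ we have
$$
|\Lambda^\mu_{s+1}(\Phi_\bn,G)|\leq
\norm{F_j}_{L^2(\mu)}\prod_{i\neq j}\norm{F_i}_{L^\infty(\mu)} .
$$
We may therefore replace $F_1,\ldots,F_\ell$, one after another, by partial
sums of their eigenfunction expansions. The expansion of a function orthogonal
to $\Krat$ involves only irrational frequencies. So by multilinearity we may
assume that the $F_j$ are eigenfunctions whose frequencies $\alpha_j$ are not
all rational. Then
$$
\Lambda_{s+1}^\mu(\Phi_\bn,G)=
e\Big(\sum_{j=1}^\ell\alpha_jp_j(\bn)\Big)\,
\Lambda_{s+1}^\mu(F_1\cdots F_\ell,G),
$$
and Lemma~\ref{L:Weyl} applies.
\end{proof}

\begin{remark}
An example shows why no equidistribution result beyond Weyl's is needed. Let
$T(x,y)=(x+\alpha,y+x)$ on $\T^2$ with $\alpha$ irrational, and let
$F(x,y)=e(y)$. Then $F\perp\CK$, so $F$ falls under Case~1. On an ergodic
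component of the square, $x-x'$ is constant and $F\otimes\overline F=e(y-y')$
is an eigenfunction with frequency $x-x'$. This frequency is irrational on
almost every component, so at the next step we are in Case~2.
\end{remark}

\subsection{Functions with vanishing seminorms}

\begin{proposition}\label{P:PET}
Let $q_0,\ldots,q_k\colon\N^r\to\Z$ be polynomials with non-constant pairwise
differences, and let $G_0,\ldots,G_k\colon X\to[-1,1]$ be functions on a
system. If $U_s(G_k)=0$ for all $s\in\N$, then
$$
A:=\limsup_{N\to\infty}\Big|\E_{\bn\in I_N}
\int\prod_{i=0}^kT^{q_i(\bn)}G_i\,d\mu\Big|=0 .
$$
\end{proposition}

\begin{proof}
Subtracting one of the $q_i$ from all of them does not change $A$. When
$q_0=0$, we let $Q_1,\ldots,Q_k$ be the leading forms of $q_1,\ldots,q_k$, and
we choose $\bv\in\N^r$ at which none of these forms vanishes. Then
\eqref{E:vdC}, with $u_\bn=\prod_{i=1}^kT^{q_i(\bn)}G_i$, gives
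\begin{equation}\label{E:step}
A^2\leq2\limsup_{H\to\infty}\,\E_{h\in[H]}\,A_h,
\end{equation}
where
$$
A_h:=\limsup_{N\to\infty}\Big|\E_{\bn\in I_N}\int\prod_{i=1}^k
T^{q_i(\bn)}G_i\cdot T^{q_i(\bn+h\bv)}G_i\,d\mu\Big| .
$$
If $\deg q_i=1$, we merge the two factors with index $i$ into
$T^{q_i(\bn)}\Delta_{a_ih}G_i$, where $a_i:=Q_i(\bv)$ is a non-zero integer.

\smallskip
\emph{The linear case.} Suppose that all $q_i$ have degree at most $1$. We
claim that, with no assumption on the numbers $U_s(G_k)$,
$$
A^{2^{k+1}}\leq c\,U_{k+1}(G_k),
$$
where $c$ depends only on the polynomials. For $k=0$ this is the inequality
$(\int G_0\,d\mu)^2\leq U_1(G_0)$. For $k\geq1$ we may assume that $q_0=0$. By
induction, applied to $q_1,\ldots,q_k$, we have
$A_h^{2^k}\leq c'\,U_k(\Delta_{a_kh}G_k)$ with $c'$ depending only on the
polynomials. The claim follows from \eqref{E:step}, H\"older's inequality, and
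\eqref{E:dilate}.

\smallskip
\emph{The general case.} We may assume that $k\geq1$. Call the family
\emph{arranged} if $q_0=0$ and $q_k$ has the largest degree. We can arrange any
family: relabel $q_0,\ldots,q_{k-1}$ so that $\deg(q_k-q_0)$ is as large as
possible, and subtract $q_0$. The \emph{type} of an arranged family is
$(w_1,w_2,\ldots)$, where $w_m$ counts the distinct forms of degree $m$ among
$Q_1,\ldots,Q_k$. We compare two types at the last place where they differ.
This is a well-ordering, and we induct on it.

By the linear case we may assume that $d:=\deg q_k\geq2$. If $\deg q_i\geq2$,
then the homogeneous part of degree $\deg q_i-1$ of $q_i(\bn+h\bv)-q_j(\bn)$ is
$h\,\partial_\bv Q_i(\bn)$ plus a form that does not depend on $h$. The
directional derivative $\partial_\bv Q_i$ is non-zero, since by Euler's
identity its value at $\bv$ is $\deg q_i\cdot Q_i(\bv)$. Hence all but finitely
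many $h$ satisfy
\begin{equation}\label{E:generic}
\deg\big(q_i(\bn+h\bv)-q_j(\bn)\big)\geq\deg q_i-1
\quad\text{for all } i,j\in[k]\text{ with }\deg q_i\geq2 .
\end{equation}
By \eqref{E:step} it is enough to show that $A_h=0$ for these $h$.

The polynomials occurring in $A_h$ are the $q_i(\bn)$ with $i\in[k]$ and the
$q_i(\bn+h\bv)$ with $\deg q_i\geq2$. By \eqref{E:generic} their pairwise
differences are non-constant, and their set of leading forms is still
$\{Q_1,\ldots,Q_k\}$. We list last the polynomial $q_k(\bn+h\bv)$, which
carries the function $G_k$. We then subtract from all of them a polynomial
$q_j(\bn)$, $j\in[k]$, of least degree, chosen as follows.

\smallskip
$\bullet$ If the $Q_i$ are not all equal, we can choose $j$ with $Q_j\neq Q_k$.
The last polynomial then keeps its degree $d$.

\smallskip
$\bullet$ If the $Q_i$ are all equal, we take $j=k$. All degrees drop below
$d$, and by \eqref{E:generic} the last polynomial has degree $d-1$.

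\smallskip
\noindent
In both cases the new family, with the zero polynomial listed first, is
arranged. Let $m:=\deg q_j$. Leading forms of degree greater than $m$ are
unchanged. Those of degree $m$ are now the forms $Q_i-Q_j$ with $\deg Q_i=m$
and $Q_i\neq Q_j$, so $w_m$ has decreased by one. The type is thus smaller, and
$A_h=0$ by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:ergodic}}
We prove (i) by induction on $\ell$. For $\ell=0$ it holds because constants
lie in $\Krat$. Let $\ell\geq1$ and put $p_0:=0$. For each $i$, the polynomials
$p_j-p_i$ with $j\neq i$ are again independent. Composing with $T^{-p_1(\bn)}$
and relabeling if necessary, we may therefore assume that one of
$F_1,\ldots,F_\ell$ is orthogonal to $\Krat$. In any system,
$$
\Lambda_0^\mu(\Phi_\bn,G)
=\int F_1\prod_{j=2}^\ell T^{p_j(\bn)-p_1(\bn)}F_j\,d\mu ,
$$
so the induction hypothesis gives $(\mathrm H_0)$. By
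Proposition~\ref{P:square}, $(\mathrm H_s)$ holds for all $s$.

Since $\Krat$ is closed under conjugation, we may take real and imaginary parts
and assume that all $F_j$ have values in $[-1,1]$. Let $D\colon X\to[-1,1]$ be
the weak limit in $L^2(\mu)$ of a subsequence of the averages
$\E_{\bn\in I_N}\Phi_\bn$. The functional $\Lambda_s^\mu(\cdot,D)$ extends to a
bounded linear functional on $L^2(\mu)$. So, taking limits along this
subsequence, we get from $(\mathrm H_s)$ that
$$
U_s(D)=\Lambda_s^\mu(D,D)
=\lim\E_{\bn\in I_N}\,\Lambda_s^\mu(\Phi_\bn,D)=0,\qquad s\in\N .
$$
Proposition~\ref{P:PET}, for the polynomials $p_1,\ldots,p_\ell,0$ and the
functions $F_1,\ldots,F_\ell,D$, now gives
$$
\int D^2\,d\mu=\lim\E_{\bn\in I_N}\int\Phi_\bn\cdot D\,d\mu=0 .
$$
By weak compactness, the whole sequence $\E_{\bn\in I_N}\Phi_\bn$ tends weakly
to $0$. Integrating against $F_0$ proves (i).

For (ii), apply (i) to the square and the functions
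$F_j\otimes\overline{F_j}$, as Lemma~\ref{L:Krat}(ii) allows. This gives
$\E_{\bn\in I_N}|C(\bn)|^2\to0$, and hence $\E_{\bn\in I_N}|C(\bn)|\to0$. \qed

\section{Correlations of multiplicative functions}

It remains to combine the previous two sections by means of Furstenberg's
correspondence principle \cite{Fu81}, as is done in \cite{Fr18}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $B$ be the closed unit disc, $X:=(B^{\ell+1})^\Z$, and
$(Tx)(m):=x(m+1)$. Define $\omega\in X$ by
$\omega(m):=(f_0(m),\ldots,f_\ell(m))$, and let $F_0(x),\ldots,F_\ell(x)$ be
the coordinates of $x(0)$. These functions are continuous, and
$F_j(T^m\omega)=f_j(m)$.

Given $M_k\to\infty$, pass to a subsequence along which the measures
$\E_{m\in[M_k]}\delta_{T^m\omega}$ converge in the weak$^*$ topology. Their
limit $\mu$ is $T$-invariant. Along this subsequence the limits \eqref{E:corr}
exist, and
$$
C(\bn)=\int F_0\prod_{j=1}^\ell T^{p_j(\bn)}F_j\,d\mu .
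$$
If the limits already existed along the original sequence, their values have
not changed.

Let $f_j$ be strongly aperiodic and let $t\in\R$. By
Proposition~\ref{P:phases},
$$
\int\big|\E_{h\in[H]}\,e(ht)\,T^hF_j\big|\,d\mu
=\lim_{k\to\infty}\E_{m\in[M_k]}
\big|\E_{h\in[H]}\,f_j(m+h)\,e((m+h)t)\big|
$$
tends to $0$ as $H\to\infty$. By the mean ergodic theorem,
$\E_{h\in[H]}e(ht)T^hF_j$ converges in $L^2(\mu)$ to the projection of $F_j$
onto the eigenspace of frequency $-t$. So this projection vanishes for every
$t$, that is, $F_j\perp\CK$. Theorem~\ref{T:ergodic}(ii) now gives
$\UD_{\bn\to\infty}C(\bn)=0$.
\end{proof}

\end{document}
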